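\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CCC}{\mathcal C}
\newcommand{\OOO}{\mathcal O}
\newcommand{\UUU}{\mathcal U}
\newcommand{\PPP}{\mathcal P}
\newcommand{\III}{\mathcal I}
\newcommand{\NS}{\operatorname{\it NS}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title{$K3$ surfaces with ten cusps and their periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A normal $K3$ surface of total Tjurina number at least $25$ is a Zariski surface.
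For sextic $K3$ surfaces with ten cusps, we find a normal form,
compute the crystalline period from the equation, and recover the equation from the period.
Exactly seven of these sextics have Artin invariant $1$, and we give their equations.
This answers both questions of Shimada and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed of characteristic $p>0$.

By a \emph{normal $K3$ surface} we mean a projective surface $Y$ with at worst rational double points
whose minimal resolution is a $K3$ surface.
Its \emph{total Tjurina number} $\tau(Y)$ is the length of $\mathcal Ext^1(\Omega^1_Y,\OOO_Y)$.
A point of type $A_{p-1}$ contributes $p$ to $\tau(Y)$.
A point of type $A_2$ is a \emph{cusp}.
A \emph{Zariski surface} is a surface dominated by $\P^2$ through a purely inseparable rational map of degree $p$.

Three families of $K3$ surfaces were shown to be Zariski by means of singular models.
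The models have singularities $21A_1$ in characteristic $2$ (Shimada~\cite{Shimada}),
$10A_2$ in characteristic $3$ (Shimada--Zhang~\cite{SZ}),
and $5A_4$ in characteristic $5$ (Pho--Shimada~\cite{PS}).
Their total Tjurina numbers are $42$, $30$ and $25$.
Our first result shows that this number alone is responsible.

\begin{theorem}\label{thm:tjurina}
Let $Y$ be a normal $K3$ surface with $\tau(Y)\ge 25$.
Then the global vector fields on $Y$ span a $p$-closed foliation of rank $1$,
and the quotient of $Y$ by this foliation is rational.
In particular, $Y$ is a Zariski surface.
\end{theorem}

The number $25$ cannot be replaced by $24$; see Example~\ref{ex:24}.

\medskip
Ten cusps occur only in characteristic $3$ by~\cite[Theorem 1.1]{SZ},
and we assume $p=3$ for the rest of the introduction.
Let $Q=\P^1\times\P^1$, with affine coordinates $x,y$.
For $G\in H^0(\OOO_Q(3,3))$, the partial derivatives $G_x$ and $G_y$ are sections of $\OOO_Q(1,3)$ and $\OOO_Q(3,1)$.
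Let $Z(G)$ be their common zero scheme,
and let $\UUU$ be the set of $G$ for which $Z(G)$ consists of ten reduced points $P_1,\dots,P_{10}$.
For $G\in\UUU$, the equation
$$
W^3=G(x,y)
$$
defines a normal $K3$ surface $Y_G$ with ten cusps, lying on the cone over $Q$ in $\P^4$.
It is a \emph{sextic}, that is, the complete intersection of a quadric and a cubic.
We write $X_G$ for its minimal resolution.

Shimada and Zhang proved that every supersingular $K3$ surface of Artin invariant $\sigma\le 6$ is some $X_G$.
Their proof selects special polarizations and ends with a computer search.
They asked in~\cite[\S7]{SZ} whether \emph{every} sextic with ten cusps has this form.

\begin{theorem}\label{thm:insep}
Every sextic normal $K3$ surface whose singular locus consists of ten cusps
is projectively equivalent to $Y_G$ for some $G\in\UUU$.
\end{theorem}

The remaining results concern periods, and need some notation.
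Let $c_j,d_j\in\NS(X_G)$ be the classes of the two exceptional curves $C_j,D_j$ over $P_j$.
Let $e,f$ be the classes of the fibers of $x$ and $y$.
These classes span a sublattice $N_0\cong\Z[10A_2]\oplus U(3)$, where $e^2=f^2=0$ and $ef=3$.
The discriminant group $V:=N_0^\vee/N_0\cong\F_3^{12}$ has the basis $(c_j+2d_j)/3$, $e/3$, $f/3$.
We write its elements as $(t;\lambda,\mu)$ with $t=(t_1,\dots,t_{10})$.
The discriminant form is a multiple of
$$
q(t;\lambda,\mu):=t_1^2+\dots+t_{10}^2-\lambda\mu .
$$
Let $\Gamma\subset O(V)$ be the image of $O(\Z[10A_2])\times O(U(3))$.
It is generated by the permutations and sign changes of the $t_j$,
and by $(\lambda,\mu)\mapsto\pm(\mu,\lambda)$.

\begin{definition}
The \emph{code} of $G$ is $\CCC_G:=\NS(X_G)/N_0\subset V$.
The \emph{period} of $G$ is the subspace $K_G\subset V\otimes k$ of those $(t;\lambda,\mu)$ for which
$$
\sum t_j(c_j+2d_j)+\lambda e+\mu f
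$$
lies in the kernel of the Chern class map $\NS(X_G)\otimes k\to H^2_{dR}(X_G)$.
\end{definition}

This is the crystalline period of Ogus~\cite{O79}, written in the coordinates of $V$.
Choose $x,y$ so that no $P_j$ lies at infinity.
Let $A(y)$ be the coefficient of $x^3$ in $G_y$, and $B(x)$ the coefficient of $y^3$ in $G_x$.
Choose a square root $r_j$ of $(G_{xy}^2-G_{xx}G_{yy})(P_j)\ne0$.

\begin{theorem}\label{thm:period}
For a suitable ordering of each pair $C_j,D_j$, the period $K_G$ consists of the vectors
$$
\Bigl(\frac{a(P_1)}{r_1},\dots,\frac{a(P_{10})}{r_{10}};\ \lambda,\mu\Bigr),
\qquad a=a_0-\lambda x^2A(y)+\mu y^2B(x),
$$
where $a_0\in H^0(\OOO_Q(1,1))$ and $\lambda,\mu\in k$.
\end{theorem}

The formula can be inverted.
Let $\varphi$ be the map on $V\otimes k$ that cubes every coordinate,
and let $\wt(t)$ be the number of non-zero $t_j$.
Following~\cite[\S5]{SZ}, we consider this condition on a code $\CCC\subset V$:
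\begin{equation}\label{eq:star}
\parbox{10.5cm}{each non-zero word $(t;\lambda,\mu)\in\CCC$ has $\wt(t)\ge3$,
and has $\wt(t)>3$ if $\lambda=\mu=0$.}
\end{equation}

\begin{definition}
Let $\PPP$ be the set of $6$-dimensional totally isotropic subspaces $K\subset V\otimes k$
such that $\dim(K+\varphi K)=7$ and $K\cap V$ satisfies~\eqref{eq:star}.
We put $K^0:=K\cap\{\lambda=\mu=0\}$.
We call $G,G'\in\UUU$ \emph{equivalent} if $G'=c\,g^*G+H^3$
for some $c\in k^\times$, $g\in\operatorname{Aut}Q$ and $H\in H^0(\OOO_Q(1,1))$.
\end{definition}

\begin{theorem}\label{thm:torelli}
{\rm(1)} The map $G\mapsto K_G$ induces a bijection from the set of equivalence classes in $\UUU$ onto $\Gamma\backslash\PPP$.
Both sets classify the sextic $K3$ surfaces with ten cusps up to projective equivalence.

{\rm(2)} The space $K_G^0$ has dimension $4$.
The linear forms $t_1,\dots,t_{10}$ on it are ten points of $\P^3$, and lie on a unique quadric.
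This quadric with its ten points is isomorphic to $(Q,P_1,\dots,P_{10})$.
Up to scalars, $G_x$ and $G_y$ are the only forms of bidegree $(1,3)$ and $(3,1)$ vanishing at these points.
\end{theorem}

The Artin invariant of $X_G$ is $6-\dim\CCC_G$.
Shimada and Zhang found by computer seven inequivalent isotropic codes $\CCC_1,\dots,\CCC_7$
of dimension $5$ satisfying~\eqref{eq:star}; see the tables in~\cite[\S5]{SZ}.
They gave the equation $G_1$ below for $\CCC_1$, and their second question asks for the other six.
Let $i\in\F_9$ be a square root of $-1$.

\begin{theorem}\label{thm:seven}
Up to projective equivalence, there are exactly seven sextic $K3$ surfaces with ten cusps and Artin invariant $1$.
They are $Y_{G_1},\dots,Y_{G_7}$, where
\begin{align*}
G_1&=(x^3-x)(y^3-y),\\
G_2&=y(x^2-1)(y-x),\\
G_3&=y(x^2-1)(y-x)-(1+i)(x^2+xy^3),\\
G_4&=x^2+xy+x^3y-xy^3,\\
G_5&=x^2+xy^3+y^2+x^3y,\\
G_6&=x^2+y^2+ixy+(1-i)(x^3y+xy^3),\\
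G_7&=x^2+xy^3+i(y^2+x^3y).
\end{align*}
The code of $G_n$ is $\Gamma$-equivalent to $\CCC_n$, and the list $\CCC_1,\dots,\CCC_7$ is complete.
\end{theorem}

None of our proofs uses a computer.

\medskip
The problem behind this subject is the conjecture of Artin and Shioda that all supersingular $K3$ surfaces are unirational.
Zou~\cite{Zou} has recently proved it for $\sigma\le9$.
The case $\sigma=10$ is open in odd characteristic, and the present paper does not settle it.

Katsura and Sch\"utt~\cite{KS} showed that a $3$-divisible set of nine cusps in characteristic $3$ yields a rational triple cover.
Theorem~\ref{thm:tjurina} applies to any nine cusps.
Quotients of normal $K3$ surfaces by vector fields were studied by Matsumoto~\cite{Matsumoto}.
The link between Tjurina numbers and the tangent sheaf appears, for covers of Enriques surfaces in characteristic $2$,
in~\cite{EHS,Schroeer}.
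When $a$ is a logarithmic derivative, the numbers $a(P_j)/r_j$ lie in the prime field,
and they are a standard tool for the class groups of Zariski surfaces~\cite{BlassLang}.
Theorem~\ref{thm:period} says that the same numbers, for general $a$, give the whole period.

\medskip
The facts we need about periods and polarizations are collected in \S\ref{sec:periods}.
In \S\ref{sec:tjurina} and \S\ref{sec:insep} we count vector fields and deduce
Theorems~\ref{thm:tjurina} and~\ref{thm:insep}.
Theorem~\ref{thm:period} is proved in \S\ref{sec:formula} by writing down closed $1$-forms with logarithmic poles,
and Theorem~\ref{thm:torelli} follows in \S\ref{sec:torelli}.
In \S\ref{sec:seven} we classify the periods of Artin invariant $1$ and convert them into equations.

\section{Periods of supersingular $K3$ surfaces}\label{sec:periods}

In this section $p=3$.
Let $N$ be an even hyperbolic lattice of rank $22$ with $N^\vee/N\cong\F_3^{2\sigma}$, where $1\le\sigma\le10$.
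We identify $N^\vee/N$ with $3N^\vee/3N\subset N/3N$.
A subspace $K$ of $(N^\vee/N)\otimes k$ is \emph{strictly characteristic}
if it is totally isotropic of dimension $\sigma$, satisfies $\dim(K+\varphi K)=\sigma+1$,
and contains no non-zero vector of $N^\vee/N$.

Part (1) of the next theorem is due to Ogus~\cite[\S3]{O79}.
Part (2) is the surjectivity of the period map.
It was proved by Ogus~\cite{O83} for $p>3$, and by Bragg and Lieblich~\cite[\S5.1]{BL} for $p=3$.

\begin{theorem}\label{thm:ogus}
{\rm(1)} Let $X$ be a $K3$ surface with an isometry $N\cong\NS(X)$.
Then the kernel of $N\otimes k\to H^2_{dR}(X)$ is a strictly characteristic subspace of $(N^\vee/N)\otimes k$.

{\rm(2)} Every strictly characteristic subspace arises in this way.
\end{theorem}

Isotropic codes $\CCC\subset V$ correspond to even overlattices $N_\CCC$ of $N_0$,
and $N_\CCC^\vee/N_\CCC=\CCC^\perp/\CCC$.
The following is the case $h=e+f$ of~\cite[Proposition 3.3 and its proof, Lemma 5.1]{SZ}.

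\begin{proposition}\label{prop:SZ}
Let $\CCC$ be an isotropic code with no non-zero word of the form $(0;\lambda,\mu)$.
Let $X$ be a $K3$ surface with $\NS(X)=N_\CCC$ on which $e+f$ is nef.
Then $\CCC$ satisfies~\eqref{eq:star} if and only if $|e+f|$ maps $X$ birationally onto a sextic
and the contracted curves span $\Z[10A_2]$.
\end{proposition}

\begin{lemma}\label{lem:K}
For $G\in\UUU$, the space $K_G$ is totally isotropic of dimension $6$.
Moreover $\dim(K_G+\varphi K_G)=7$ and $K_G\cap V=\CCC_G$.
\end{lemma}

\begin{proof}
Put $N=\NS(X_G)$ and $\CCC=\CCC_G$.
Under the map $V\to N/3N$ given by multiplication by $3$, the preimage of $3N^\vee/3N$ is $\CCC^\perp$.
Hence $K_G$ is the preimage in $\CCC^\perp\otimes k$ of the strictly characteristic subspace of
$(\CCC^\perp/\CCC)\otimes k$ given by Theorem~\ref{thm:ogus}(1).
Since $\sigma+\dim\CCC=6$, the assertions follow.
\end{proof}

We shall produce vectors of $K_G$ by the following device.

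\begin{lemma}\label{lem:log}
Let $\Delta_1,\dots,\Delta_n$ be divisors on a smooth variety $X$, and let $s_1,\dots,s_n\in k$.
Suppose that there is a closed rational $1$-form $\psi$ such that $\psi-\sum s_m\dlog g_m$ is regular near each point,
where the $g_m$ are local equations of the $\Delta_m$ at that point.
Then $\sum s_m[\Delta_m]$ maps to $0$ in $H^2_{dR}(X)$.
\end{lemma}

\begin{proof}
Take equations $g_{m,\alpha}$ on an open covering.
The class in question is represented by the cocycle $\sum s_m\dlog(g_{m,\alpha}/g_{m,\beta})$.
Up to sign, this is the coboundary of the cochain of closed regular forms $\psi-\sum s_m\dlog g_{m,\alpha}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tjurina}}\label{sec:tjurina}

In this section $p$ is arbitrary.
Let $Y$ be a normal $K3$ surface, with minimal resolution $\rho:X\to Y$ and tangent sheaf $T_Y$.

\begin{lemma}\label{lem:chi}
We have $2h^0(T_Y)-h^1(T_Y)=\tau(Y)-20$.
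\end{lemma}

\begin{proof}
The smooth locus of $Y$ carries a nowhere vanishing $2$-form.
Hence the reflexive sheaf $T_Y$ is isomorphic to its dual, and Serre duality gives $h^2(T_Y)=h^0(T_Y)$.
It remains to show that $\chi(T_Y)-\tau(Y)=-20$.

Embed $Y$ in a projective space $\P$ by a sufficiently ample line bundle $H$.
As $Y$ is a local complete intersection, its normal sheaf $\mathcal N$ is locally free.
The exact sequence
$$
0\to T_Y\to T_\P|_Y\to\mathcal N\to\mathcal Ext^1(\Omega^1_Y,\OOO_Y)\to0
$$
gives $\chi(T_Y)-\tau(Y)=\chi(T_\P|_Y)-\chi(\mathcal N)$.
So this number is constant in flat projective families of normal $K3$ surfaces.

By Deligne~\cite{Deligne}, the pair $(X,\rho^*H)$ lifts formally to a complete discrete valuation ring of characteristic $0$.
Since $H^1(X,\rho^*H^n)=0$ for all $n\ge0$, all sections of $\rho^*H^n$ lift.
The graded ring of sections therefore defines a flat projective lifting of $Y$,
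whose generic fiber is a normal $K3$ surface in characteristic $0$.
Its resolution can be deformed, with the nef and big line bundle, to a $K3$ surface of Picard number $1$.
Taking rings of sections again, we reach a smooth $K3$ surface, for which the number is $\chi(T)=-20$.
\end{proof}

\begin{lemma}\label{lem:rank}
If $h^0(T_Y)\ge3$, then any two global vector fields on $Y$ are linearly dependent over $k(Y)$.
\end{lemma}

\begin{proof}
The wedge product of two global vector fields is a section of a trivial line bundle on the smooth locus,
and is constant because $Y$ is normal and projective.
If it is non-zero, the two fields form a basis of $T_Y$ on the smooth locus, and then $h^0(T_Y)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tjurina}]
Lemma~\ref{lem:chi} gives $h^0(T_Y)\ge3$.
By Lemma~\ref{lem:rank}, all global vector fields lie in one saturated subsheaf $M\subset T_Y$ of rank $1$.
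The $p$-th power of a global vector field is again one, so $M$ is $p$-closed.
Let $\pi:Y\to S$ be the quotient.
Then $S$ is a normal projective surface, and $\pi$ is purely inseparable of degree $p$.

Outside a finite set we have $\omega_Y\cong\pi^*\omega_S\otimes M^{p-1}$, by the formula of Rudakov and Shafarevich~\cite{RS}.
Thus $\pi^*\omega_S\cong M^{1-p}$ there.
Since $h^0(M)\ge2$, some section of $M$ vanishes on a non-zero divisor.
Hence no negative power of $M$ has a non-zero section on the complement of a finite set.
It follows that all plurigenera of a resolution of $S$ vanish, and $S$ is birationally ruled.
Being dominated by a $K3$ surface, $S$ dominates no curve of positive genus.
So $S$ is rational.

Finally, $k(S)^{1/p}$ is a rational function field, purely inseparable of degree $p$ over $k(Y)$.
\end{proof}

\begin{example}\label{ex:24}
Let $p=3$, and consider the elliptic $K3$ surface $X$ defined by
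$$
y^2+sxy+s^2(s^2+1)y=x^3 .
$$
Its discriminant is $s^9(s^2+1)^3$.
The fibers over $s=0,\infty$ are of type $\mathrm{IV}^*$, and those over $s=\pm i$ are of type $\mathrm I_3$.
They contain $3+3+1+1$ disjoint $A_2$-configurations.
Contracting these, we get $Y$ with $\tau(Y)=24$.

The Hasse invariant of the fibration is $s^2$.
So Frobenius acts on $H^2(\OOO_X)=H^1(\OOO_{\P^1}(-2))$ by $s^{-1}\mapsto s^2\cdot s^{-3}$, and $X$ is ordinary.
Its Picard number is then at most $20$~\cite{Artin}, and it is not unirational~\cite{Shioda}.
\end{example}

\section{Proof of Theorem~\ref{thm:insep}}\label{sec:insep}

From here on $p=3$.
Let $Y\subset\P^4$ be a sextic with ten cusps.
The orthogonal complement of the exceptional curves is $U(3)$, by~\cite[Theorems 1.1 and 1.4]{SZ}.
By~\cite[Proposition 7.1]{SZ}, the unique quadric containing $Y$ is a cone over $Q$ whose vertex is not on $Y$.
So $Y$ is given by an equation
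$$
W^3+b_1W^2+b_2W+b_3=0,\qquad b_n\in H^0(\OOO_Q(n,n)).
$$

We first show that every global vector field on $Y$ induces one on $Q$.
Since $H^1(\OOO_Y)=0$, the Euler sequence shows that the field comes from a linear endomorphism $\alpha$ of $k^5$.
The corresponding derivation of the polynomial ring preserves the ideal of $Y$.
It therefore multiplies the equation of the cone by a scalar $c$.
In terms of the bilinear form of this equation,
$$
\langle\alpha v,w\rangle+\langle v,\alpha w\rangle=c\,\langle v,w\rangle\qquad(v,w\in k^5).
$$
Hence $\alpha$ preserves the radical, which is the vertex, and induces a vector field on $\P^3$ tangent to $Q$.
We obtain a linear map
$$
H^0(T_Y)\to H^0(T_Q)=H^0(T_{\P^1})\oplus H^0(T_{\P^1}),
$$
given by restricting derivations from $k(Y)$ to $k(Q)$.

Suppose that $k(Y)$ is separable over $k(Q)$.
Then this map is injective.
As $\tau(Y)=30$, its image has dimension at least $5$ by Lemma~\ref{lem:chi}.
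The image therefore meets both $3$-dimensional summands non-trivially.
This gives two global vector fields on $Y$ that are independent over $k(Y)$, contrary to Lemma~\ref{lem:rank}.

So the extension is inseparable, which means that $b_1=b_2=0$.
Put $G=-b_3$.
The singular points of $Y$ are the points over $Z(G)$,
and the Tjurina number of each is three times the length of $Z(G)$ there.
Hence $G\in\UUU$. \qed

\section{Proof of Theorem~\ref{thm:period}}\label{sec:formula}

Let $G\in\UUU$, and let $\III$ be the ideal sheaf of $Z(G)$.

\begin{lemma}\label{lem:koszul}
We have $H^0(\III(2,2))=0$, $H^0(\III(1,3))=kG_x$ and $H^0(\III(3,1))=kG_y$.
\end{lemma}

\begin{proof}
Twist the Koszul resolution
$$
0\to\OOO_Q(-4,-4)\to\OOO_Q(-1,-3)\oplus\OOO_Q(-3,-1)\to\III\to0,
$$
and use that $H^1$ vanishes for $\OOO_Q(-2,-2)$, $\OOO_Q(-3,-1)$ and $\OOO_Q(-1,-3)$.
\end{proof}

On $Y_G$ we have $G_x\,dx+G_y\,dy=0$. We put
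$$
\theta:=\frac{dx}{G_y}=-\frac{dy}{G_x}.
$$
For a function $u$ on $Q$, its differential on $Y_G$ is
\begin{equation}\label{eq:du}
du=(G_yu_x-G_xu_y)\,\theta .
\end{equation}
Let $a$ be as in the theorem.
The form $a\theta$ is the pull-back of a rational $1$-form on $Q$.
It is closed, because $dx\wedge dy$ pulls back to $0$.
Over the affine plane it is regular away from the cusps.
We determine its remaining poles on $X_G$.

\medskip
\emph{At a cusp.}
Choose formal coordinates $\xi,\eta$ at $P_j$ with $G-G(P_j)=\xi\eta$, and put $J=\xi_x\eta_y-\xi_y\eta_x$.
Then $J(P_j)^2=r_j^2$.
Exchanging $\xi$ and $\eta$ if necessary, we may assume that $J(P_j)=r_j$.
By~\eqref{eq:du}, we have $\dlog\xi=J\theta$.
Write $a/J=a(P_j)/r_j+m_1\xi+m_2\eta$, with $m_1,m_2$ regular.
Since $\eta\,d\xi=-\xi\,d\eta$ on $Y_G$, we get
$$
a\theta=\frac{a(P_j)}{r_j}\dlog\xi+m_1\,d\xi-m_2\,d\eta .
$$
On the resolution of the cusp $w^3=\xi\eta$, the function $\xi$ vanishes to orders $1$ and $2$ on the two exceptional curves.
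We name them $C_j$ and $D_j$ in this order.
The remaining component of its divisor has multiplicity $3$, and contributes nothing to $\dlog\xi$.
So $a\theta$ has the local form required in Lemma~\ref{lem:log},
for the divisor $C_j+2D_j$ with coefficient $a(P_j)/r_j$.

\medskip
\emph{At infinity.}
Put $x'=1/x$ and $G'=x'^3G$.
Then $\theta=-x'\theta'$, where $\theta'$ is formed from $G'$ in the coordinates $x',y$.
The same applies to $y$.
No $P_j$ lies at infinity.
Hence $b\theta$ is regular over a point at infinity whenever $b$, regarded as a rational section of $\OOO_Q(1,1)$, is regular there.

The section $x^2A(y)$ is regular where $x\ne\infty$.
Along $x=\infty$, the section $G_y/x-x^2A(y)$ is regular, and $(G_y/x)\theta=\dlog x$.
Thus
$$
-x^2A(y)\,\theta-\dlog(1/x)
$$
is regular over $x=\infty$.
In the same way, $y^2B(x)\theta-\dlog(1/y)$ is regular over $y=\infty$, because $(G_x/y)\theta=-\dlog y$.
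So the fibers $x=\infty$ and $y=\infty$ occur with coefficients $\lambda$ and $\mu$.

\medskip
Lemma~\ref{lem:log} now shows that the vectors in the theorem lie in $K_G$.
If such a vector is zero, then $\lambda=\mu=0$ and $a_0$ vanishes on $Z(G)$, so $a_0=0$ by Lemma~\ref{lem:koszul}.
These vectors therefore form a space of dimension $6$.
By Lemma~\ref{lem:K}, this space is $K_G$. \qed

\section{Proof of Theorem~\ref{thm:torelli}}\label{sec:torelli}

Theorem~\ref{thm:period} identifies $K_G^0$ with $H^0(\OOO_Q(1,1))$.
Under this identification, $t_j$ is a non-zero multiple of evaluation at $P_j$.
So part (2) follows from Lemma~\ref{lem:koszul}.

Theorem~\ref{thm:period} also shows that $K_G$ maps onto the $(\lambda,\mu)$-plane.
As $K_G$ is totally isotropic, we obtain
\begin{equation}\label{eq:plane}
K_G\cap\{t=0\}=0 .
\end{equation}

\begin{lemma}\label{lem:scale}
Suppose that $G,G'\in\UUU$ have the same points $P_1,\dots,P_{10}$.
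Then $G'_x=\alpha G_x$ and $G'_y=\beta G_y$ for some $\alpha,\beta\in k^\times$.
For a suitable choice of square roots,
$$
K_{G'}=\{\,(t;\kappa\lambda,\kappa^{-1}\mu)\mid(t;\lambda,\mu)\in K_G\,\},
\qquad\text{where }\kappa^2=\alpha/\beta .
$$
If $\alpha=\beta$, then $G$ and $G'$ are equivalent.
This is always the case when $G'_{xy}\ne0$.
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{lem:koszul}.
We have $G'_{xy}=\alpha G_{xy}=\beta G_{xy}$, which gives the last assertion.
It also shows that we may take $r_j'=sr_j$, where $s^2=\alpha\beta$.
Since $A'=\beta A$ and $B'=\alpha B$, Theorem~\ref{thm:period} gives the formula with $\kappa=s/\beta$.
If $\alpha=\beta$, then $G'-\alpha G$ has zero differential, and so is a cube.
\end{proof}

We turn to part (1).
By Lemma~\ref{lem:K}, \eqref{eq:plane} and Proposition~\ref{prop:SZ}, we have $K_G\in\PPP$.
Its $\Gamma$-orbit depends only on the polarized surface $Y_G$,
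and equivalent polynomials define projectively equivalent surfaces.
In view of Theorem~\ref{thm:insep}, it is enough to prove that the map in (1) is bijective.

\medskip
\emph{Injectivity.}
Suppose that $K_{G'}=\gamma K_G$ with $\gamma\in\Gamma$.
After renumbering the points, we have $\gamma=(\varepsilon,T)$.
Here $\varepsilon$ is a diagonal matrix of signs acting on $t$,
and $T$ sends $(\lambda,\mu)$ to $\pm(\lambda,\mu)$ or $\pm(\mu,\lambda)$.
Then $K^0_{G'}=\varepsilon K^0_G$.
By part (2), an automorphism of $Q$ takes each $P_j'$ to $P_j$.
Transporting $G'$ by this automorphism preserves the shape of $\gamma$, so we may assume that $P_j'=P_j$.
By Lemma~\ref{lem:scale}, the space $K_G$ is then stable under a map $(\varepsilon,T')$, where
$$
T'=T^{-1}\operatorname{diag}(\kappa,\kappa^{-1}).
$$

The matrix $\varepsilon$ is scalar.
Indeed, no $t_j$ vanishes identically on $K^0_G$.
So otherwise both eigenspaces of $\varepsilon$ in $K_G^0=H^0(\OOO_Q(1,1))$ would be non-zero.
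The product of a non-zero form from each would vanish on $Z(G)$, contrary to Lemma~\ref{lem:koszul}.

Thus $\varepsilon=\pm1$.
For $v\in K_G$, the vector $(\varepsilon,T')v-\varepsilon v$ lies in $K_G\cap\{t=0\}$, which is $0$ by~\eqref{eq:plane}.
Since $K_G$ maps onto the $(\lambda,\mu)$-plane, we get $T'=\pm1$.
Hence $\kappa=\pm1$ and $\alpha=\beta$, and $G'$ is equivalent to $G$.

\medskip
\emph{Surjectivity.}
Let $K\in\PPP$, and put $\CCC=K\cap V$.
Then $K/(\CCC\otimes k)$ is a strictly characteristic subspace for $N_\CCC$.
By Theorem~\ref{thm:ogus}(2), it is the period of a $K3$ surface $X$ with $\NS(X)=N_\CCC$.
Reflections in $(-2)$-vectors act trivially on the discriminant group, and $-1$ preserves every subspace.
So we may change the marking to make $e+f$ nef.

By Proposition~\ref{prop:SZ} and Theorem~\ref{thm:insep}, the image of $X$ under $|e+f|$ is some $Y_G$.
The two resulting embeddings of $N_0$ in $\NS(X)$ differ by an element of $O(\Z[10A_2])\times O(U(3))$.
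Hence $K\in\Gamma K_G$. \qed

\section{Proof of Theorem~\ref{thm:seven}}\label{sec:seven}

By Theorem~\ref{thm:torelli}, we must classify the $K=K_G\in\PPP$ whose code $\CCC=K\cap V$ has dimension $5$.
For any $5$-dimensional isotropic code, the plane $\CCC^\perp/\CCC$ is anisotropic, since $q$ is not split over $\F_3$.
So $\CCC\otimes k$ lies in exactly two maximal isotropic subspaces, and $\varphi$ exchanges them.
In particular, every such code satisfying~\eqref{eq:star} occurs.

Put $\CCC^0=\CCC\cap\{\lambda=\mu=0\}\subset\F_3^{10}$.
This code is self-orthogonal, and its non-zero weights are $6$ or $9$.
It is contained in $K^0$, so its dimension is $3$ or $4$.

\subsection*{The case $\dim\CCC^0=4$}
Here $K^0=\CCC^0\otimes k$, so the $P_j$ are $\F_3$-points of $\P^3$.
The quadric $Q$ is defined over $\F_3$, by its uniqueness.
Each rational plane contains at most four of the $P_j$.
If a rational line contains $m$ of them, the four rational planes through it give $10+3m\le16$, so $m\le2$.
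The rational points of a split quadric lie on four lines.
Hence $Q$ is not split, and $Z(G)$ is the set of all its ten rational points.
In suitable coordinates,
$$
Z(G)=\{\,(y^3,y)\mid y\in\P^1(\F_9)\,\}.
$$
By Lemma~\ref{lem:koszul}, the forms $G_x$ and $G_y$ are multiples of $y^3-x$ and $x^3-y$.
So $G$ is equivalent to
$$
H_\beta:=x^2+xy^3+\beta(y^2+x^3y)
$$
for some $\beta\in k^\times$.
All the $H_\beta$ lie in $\UUU$ and have the same space $K^0$.

The form induced on $\CCC^{0\perp}/\CCC^0$ is $s^2+s'^2$, by comparison of determinants.
By~\eqref{eq:plane}, the quotient $K_{H_1}/K^0$ is the graph of an isometry from this plane to the plane with form $\lambda\mu$.
The polynomial $H_1$ vanishes on the curve $y=ix$, simply because $Z(H_1)$ is finite.
The strict transform of this curve is therefore three times a curve,
whose class is a word with $(\lambda,\mu)=(1,1)$.
So we can choose coordinates $s,s'$ over $\F_3$ in which the graph is $\lambda=s+is'$, $\mu=s-is'$.
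By Lemma~\ref{lem:scale}, the quotient $K_{H_\beta}/K^0$ is given by
$$
\lambda=\kappa(s+is'),\qquad\mu=\kappa^{-1}(s-is'),\qquad\kappa^2=1/\beta .
$$
This has a non-zero solution over $\F_3$ exactly when $\kappa\in\F_9^\times$, that is, when $\beta^4=1$.
The solution has $s+is'=\pm\kappa^{-1}$, and hence $\lambda\mu=\kappa^{-4}=\beta^2$.

Let $\zeta$ generate $\F_9^\times$.
The substitution $(x,y)\mapsto(\zeta^3x,\zeta y)$ shows that $H_\beta$ is equivalent to $H_{-\beta}$.
We are left with $G_5=H_1$ and $G_7=H_i$.
The words of their codes outside $\CCC^0$ have $\lambda\mu=1$ and $\lambda\mu=-1$, respectively.

\subsection*{The case $\dim\CCC^0=3$}
Regard the columns of a generator matrix of $\CCC^0$ as vectors in $\F_3^3$.

\begin{lemma}\label{lem:columns}
Up to order, signs and a change of basis, the ten columns are one of the following:
\begin{itemize}
\item[(A)] the nine vectors $(1,u_1,u_2)$ and the zero vector;
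\item[(B)] the three unit vectors, each taken twice,
and the vectors $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The $n$ non-zero columns give $n$ points of $\P^2(\F_3)$, counted with multiplicity.
Each of the $13$ lines contains $n-6$ or $n-9$ of them.
Counting incidences gives $4n\le13(n-6)$, so $n\ge9$.
The four lines through a point of multiplicity $m$ contain $n+3m$ points in total.

If $n=9$, exactly one line is empty, and $m=1$ at every point off this line. This is (A).

If $n=10$, exactly four lines contain a single point.
A point lying on $l$ of these lines has $m=2-l$.
So the four lines are in general position, and they determine the configuration. This is (B).
\end{proof}

Put $\Lambda=\CCC^{0\perp}/\CCC^0$, the complement being taken in $\F_3^{10}$.
In both cases, $\Lambda$ has an orthogonal basis $z,n_1,n_2,n_3$ with $z^2=1$ and $n_l^2=-1$.
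Moreover, the stabilizer of $\CCC^0$ induces all sign changes of this basis and all permutations of the $n_l$.
We verify this now.

In case (A), the code $\CCC^0$ consists of the affine functions on $\F_3^2$.
The elements of $\Lambda$ are the pairs $(g;v_0)$,
where $g=g_1u_1^2+g_2u_1u_2+g_3u_2^2$ is a quadratic form and $v_0$ is the tenth coordinate.
The norm is $g_2^2-g_1g_3+v_0^2$.
We take $z=(0;1)$, and for the $n_l$ we take $u_1^2+u_2^2$ and $u_1^2\pm u_1u_2-u_2^2$.
The groups $GL_2(\F_3)$ and $\{\pm1\}$ together induce $48$ isometries of the space of quadratic forms.
This is its full orthogonal group, which consists of the signed permutations of the $n_l$.
The non-zero words of $\CCC^{0\perp}$ of weight at most $2$ are $\pm z$.

In case (B), let $n_l$ be $(1,-1)$ on the $l$-th pair of repeated columns and $0$ elsewhere.
Let $z$ be $1$ on the last four columns and $0$ elsewhere.
The required symmetries come from permuting columns and from $-1$.
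The non-zero words of $\CCC^{0\perp}$ of weight at most $2$ are the $\pm n_l$.

\medskip
The space $\Lambda$ has ten isotropic lines.
Four are spanned by $n_1\pm n_2\pm n_3$, and we call them of type I.
Six are spanned by $z\pm n_l$, and we call them of type II.
Since $\CCC$ maps onto the $(\lambda,\mu)$-plane, we have
$$
\CCC/\CCC^0=\{(\lambda w_1+\mu w_2;\lambda,\mu)\}
$$
with isotropic $w_1,w_2\in\Lambda$ satisfying $(w_1+w_2)^2=1$.
Up to $\Gamma$, the code is determined by the unordered pair of lines spanned by $w_1$ and $w_2$.
Condition~\eqref{eq:star} says that $\langle w_1,w_2\rangle$ avoids $z$ in case (A), and avoids every $n_l$ in case (B).

There are four orbits of pairs of isotropic lines:
$$
\begin{array}{c|c|c}
\text{types}&\text{representative}&\text{allowed in}\\ \hline
\text{I, I}&n_1+n_2+n_3,\quad n_1+n_2-n_3&\text{(A)}\\
\text{I, II}&n_1+n_2+n_3,\quad z+n_1&\text{(A), (B)}\\
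\text{II, II}&z+n_1,\quad z+n_2&\text{(A), (B)}\\
\text{II, II}&z+n_1,\quad z-n_1&\text{neither}
\end{array}
$$
This gives five codes.
For each of them,
$$
K=\CCC\otimes k+k\,(v;0,0),\qquad K^0=\CCC^0\otimes k+kv,
$$
where $v\in\Lambda\otimes k$ spans one of the two isotropic lines orthogonal to $w_1$ and $w_2$.
In the first three rows, the two representatives are fixed by the reflection
$z\mapsto-z$, $n_2\leftrightarrow n_3$ and $n_3\mapsto-n_3$, respectively.
This reflection exchanges the two choices of $v$.
So each of the five codes belongs to exactly one sextic.

We now compute the ten points from $K^0$ by Theorem~\ref{thm:torelli}(2),
and exhibit a polynomial $G_n$ whose partial derivatives vanish at them.
In each case $(G_n)_{xy}\ne0$.
By Lemma~\ref{lem:koszul}, as in the proof of Lemma~\ref{lem:scale}, it follows that $G_n$ is equivalent to $G$.

\medskip
\emph{Equations in case {\rm(A)}.}
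For $v=(g;v_0)$ with $v_0\ne0$, the points are $(1:u_1:u_2:g(u))$ for $u\in\F_3^2$, and $(0:0:0:1)$.
Write $g$ as a constant times the product of two linear forms $x(u)$ and $y(u)$.
On the quadric $\{(1:x:y:xy)\}$, the points become $(x(u),y(u))$ and $(\infty,\infty)$.
We may take the following data, where the first column lists generators of the two isotropic lines:
$$
\begin{array}{c|c|c}
\text{pair}&v&(x(u),\,y(u))\\ \hline
(u_1^2;0),\ (u_2^2;0)&(u_1u_2;\,i)&(u_1,\ u_2)\\ \hline
(u_1^2;0),\ (u_1^2+u_2^2;1)&(iu_1^2+u_1u_2;\,-i)&(-iu_1,\ u_2+iu_1)\\ \hline
(u_1^2+u_2^2;1),&(u_1^2-u_1u_2+(1+i)u_2^2;&(u_1-iu_2,\\
(u_1^2+u_1u_2-u_2^2;1)&1-i)&u_1-(1-i)u_2)
\end{array}
$$
In the first row, the points satisfy $x^3=x$ and $y^3=y$, and we get $G_1$.
In the second, they satisfy $x=y-y^3$ and $x^3+x=0$, and we get $G_4$.
In the third, they satisfy $x=iy+(1-i)y^3$ and $y=ix+(1-i)x^3$, and we get $G_6$.

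\medskip
\emph{Equations in case {\rm(B)}.}
Let $v=v_0z+v_1n_1+v_2n_2+v_3n_3$, so that $v_0^2=v_1^2+v_2^2+v_3^2$.
For the pairs $(z+n_1,z+n_2)$ and $(n_1+n_2+n_3,z+n_1)$, we may take respectively
$$
(v_1,v_2,v_3,v_0)=(1,1,i,1)\quad\text{and}\quad(i-1,-i,1,i-1).
$$
Multiply the first three coordinates of $\P^3$ by $v_1,v_2,v_3$.
The ten points become
$$
(1:0:0:\pm1),\qquad(0:1:0:\pm1),\qquad(0:0:1:\pm1),
$$
and the four points $(\pm v_1:\pm v_2:\pm v_3:v_0)$ with an even number of minus signs.
They lie on the quadric $X_1^2+X_2^2+X_3^2=X_0^2$, which we parametrize by
$$
(X_1:X_2:X_3:X_0)=(x+y:1-xy:i(x-y):1+xy).
$$
The even sign changes become the group generated by $(x,y)\mapsto(-x,-y)$ and $(x,y)\mapsto(1/x,1/y)$.
The first six points form the orbits of $(1,1)$, $(0,0)$ and $(i,-i)$.
The last four form the orbit of $(1,0)$ for the first $v$, and of $(1,1+i)$ for the second.

The form
$$
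F_b:=y(x^2-1)(y-x)+b(x^2+xy^3)
$$
of bidegree $(3,3)$ is invariant under this group.
Its partial derivatives are
$$
y(1-xy)+b(y^3-x)\qquad\text{and}\qquad(1-x^2)(x+y).
$$
They vanish at $(1,1)$, $(0,0)$ and $(i,-i)$ for every $b$.
They vanish at $(1,0)$ when $b=0$, and at $(1,1+i)$ when $b=-1-i$.
We get $G_2$ and $G_3$.

\subsection*{Comparison with the codes of Shimada and Zhang}
We have found seven sextics, and hence there are at most seven classes of codes.
In the tables of~\cite[\S5]{SZ}, the codes with $\dim\CCC^0=4$ are $\CCC_5$ and $\CCC_7$.
Outside $\CCC^0$, their words have $\lambda\mu=1$ and $\lambda\mu=-1$, respectively.
They therefore belong to $G_5$ and $G_7$.

For the other five, we count the words with $\wt(t)=3$.
These lie over $\pm w_1$ and $\pm w_2$, and they are the linear relations among three distinct collinear columns.
In case (A), they come from the twelve lines of $\F_3^2$.
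A class of type I contains three of them, and a class of type II contains none.
In case (B), such a relation involves one repeated column and two of the last four, and is not orthogonal to $z$.
There are twelve up to sign, so a class of type II contains two, and a class of type I contains none.

The codes of $G_1,G_2,G_3,G_4,G_6$ thus have $12,8,4,6,0$ words of weight $3$.
These are the numbers for $\CCC_1,\CCC_2,\CCC_3,\CCC_4,\CCC_6$ in the weight enumerators of~\cite[\S5]{SZ}.
This completes the proof. \qed

\begin{question}
Can equations be recovered from the period by linear algebra, as in Theorem~\ref{thm:torelli}(2),
for supersingular $K3$ surfaces of Artin invariant greater than $6$ in characteristic $3$?
\end{question}

\end{document}
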